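\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\AMSE}{\mathrm{AMSE}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hb}{\hat\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Direct Proof of the Second Order Risk Expansion\\ for Bridge Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $y=X\beta+w$, where $\beta\in\R^p$ is sparse, $X$ is an $n\times p$ Gaussian matrix, and $n/p\to\delta>1$. Weng, Maleki and Zheng found the first two terms in the small-noise expansion of the asymptotic mean square error of optimally tuned $\ell_q$-regularized least squares, $1<q\le2$. Their proof goes through approximate message passing, a pair of fixed point equations, and a fine study of a proximal operator. We give a short proof that compares the estimator directly with ordinary least squares. It uses the optimality condition, the H\"older continuity of the derivative of $|x|^q$, and the rotational invariance of $X$. The proof removes the original assumption on the mass of the non-zero coefficients near zero, and it shows that tuning from the data cannot improve the second term.
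\end{abstract}

\noindent\textbf{Keywords:} bridge regression, small-noise expansion, optimal tuning, rotational invariance.

\section{Introduction}

\subsection{Objective}

In the linear model $y=X\beta+w$, the bridge estimator \cite{FF}, also called $\ell_q$-regularized least squares (LQLS), is
\begin{equation}\label{eq:lqls}
\hb(\lambda)=\argmin_{x\in\R^p}\ \frac12\|y-Xx\|_2^2+\lambda\|x\|_q^q .
\end{equation}
Suppose that $X$ is Gaussian, $n/p\to\delta$, and $\lambda$ is tuned optimally. All exponents $q\in(1,2]$ then have the same phase transition, at $\delta=1$, and for $\delta>1$ they have the same risk to first order in the noise variance $\sigma_w^2$. The main theorem of Weng, Maleki and Zheng \cite[Theorem 3.1]{WMZ} tells these estimators apart by computing the next term.

\medskip
\noindent\textbf{Informal Result} (\cite{WMZ}). Let a fraction $\epsilon$ of the entries of $\beta$ be non-zero and distributed like $G$, and let $Z\sim N(0,1)$. For $1<q<2$, $\delta>1$ and the best tuning $\lambda_{*,q}$,
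\[
\lim_{p\to\infty}\frac1p\|\hb(\lambda_{*,q})-\beta\|_2^2
=\frac{\sigma_w^2}{1-1/\delta}-\frac{\delta^{q+1}(1-\epsilon)^2(\E|Z|^q)^2}{(\delta-1)^{q+1}\,\epsilon\,\E|G|^{2q-2}}\,\sigma_w^{2q}+o(\sigma_w^{2q}).
\]

Our objective is a simple proof of this expansion and of its counterpart for $q=2$, starting from \eqref{eq:lqls}.

\subsection{Difficulties in the known proof and our solution}

The proof in \cite{WMZ} first determines the risk at every noise level. Approximate message passing (AMP) expresses the risk through two nonlinear equations. These are shown to have a unique solution, and optimal tuning is reduced to a scalar denoising problem. Only then is the noise sent to zero. That last step differentiates the proximal operator of $|x|^q$, which brings in the singular power $|x|^{q-2}$. The resulting integrals are split into several regions and bounded under the assumption $\PP(|G|\le t)=O(t)$.

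The expansion does not require the exact risk. Since $\delta>1$, the matrix $M=(X^TX)^{-1}$ is bounded, and ordinary least squares (OLS) has error $h=MX^Tw$. With $\psi(x)=\mathrm{sign}(x)|x|^{q-1}$ acting on each coordinate, the optimality condition for \eqref{eq:lqls} is
\begin{equation}\label{eq:kkt}
\hb-\beta=h-t\,M\psi(\hb),\qquad t=q\lambda .
\end{equation}
We square this identity. In the cross term we replace $\hb$ by the OLS estimate $\beta+h$, and in the last term we replace $\hb$ by $\beta$. Both replacements are justified by the H\"older continuity of $\psi$. What remains is a quadratic polynomial in $t$, whose three coefficients are found by rotational invariance. Its minimum is the desired expansion.

\subsection{Organization of the paper}

Section \ref{sec:frame} fixes the model, Section \ref{sec:main} states the results, and Section \ref{sec:related} discusses earlier work. Section \ref{sec:proof} proves the expansion. The appendix checks that the limit defining the asymptotic risk exists, so that no result of \cite{WMZ} is used anywhere.

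\section{The asymptotic framework}\label{sec:frame}

We work in the setting of \cite{BM12,WMZ}. Throughout, $1<q\le2$ and $n/p\to\delta>1$. We take $p$ large enough that $n>p$, so \eqref{eq:lqls} almost surely has a unique solution for every $\lambda\ge0$.

\begin{definition}
A sequence $(\beta,X,w)$, indexed by $p$, is a converging sequence if:
\begin{itemize}
\item[-] the empirical law of the entries of $\beta\in\R^p$ tends to a law $p_\beta$ with finite second moment, weakly and with convergence of the second moment;
\item[-] the empirical law of the entries of $w\in\R^n$ tends in the same sense to a centered law with variance $\sigma_w^2>0$;
\item[-] $X$ has independent $N(0,1/n)$ entries.
\end{itemize}
\end{definition}

We treat $\beta$ and $w$ as deterministic. Random vectors independent of $X$, such as $w\sim N(0,\sigma_w^2I_n)$, are covered by conditioning.

\begin{definition}
Put $\MSE_p(\lambda)=\frac1p\|\hb(\lambda)-\beta\|_2^2$. The asymptotic mean square error $\AMSE(\lambda,q,\sigma_w)$ is the almost sure limit of $\MSE_p(\lambda)$ as $p\to\infty$.
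\end{definition}

\begin{proposition}\label{prop:exist}
For every converging sequence and every $\lambda\ge0$, this limit exists and is not random.
\end{proposition}

Proposition \ref{prop:exist} is known \cite[Theorem 2.1]{WMZ}, and Appendix \ref{app} gives a short independent proof. Its only role is to make the notation $\AMSE$ meaningful. All our estimates are proved for $\MSE_p$ itself.

\section{Our main contributions}\label{sec:main}

Let $B\sim p_\beta$ and $Z\sim N(0,1)$ be independent. We assume that $B$ is $0$ with probability $1-\epsilon$ and is distributed as $G$ otherwise, where $\epsilon\in(0,1)$, $\PP(G=0)=0$ and $\E G^2<\infty$. Define
\begin{equation}\label{eq:const}
m=\frac{\delta}{\delta-1},\qquad
\gamma_q=\begin{cases}(1-\epsilon)\,\E|Z|^q,&1<q<2,\\ 1,&q=2.\end{cases}
\end{equation}

\subsection{Optimal tuning of $\lambda$}

Write $\lambda_{*,q}$ for any minimizer of $\AMSE(\lambda,q,\sigma_w)$ over $\lambda\ge0$. We will compare it with an explicit tuning $\lambda^\circ$, and compare its risk with an explicit value $\mathcal E(\sigma_w)$:
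\begin{equation}\label{eq:explicit}
\lambda^\circ=\frac{m^{q/2-1}\gamma_q}{q\,\epsilon\,\E|G|^{2q-2}}\,\sigma_w^q,\qquad
\mathcal E(\sigma_w)=m\sigma_w^2-\frac{m^{q+1}\gamma_q^2}{\epsilon\,\E|G|^{2q-2}}\,\sigma_w^{2q}.
\end{equation}

\subsection{Analysis of AMSE}

\begin{theorem}\label{thm:main}
Let $1<q\le2$ and $\delta>1$. There is a function $\Delta(\sigma_w)=o(\sigma_w^{2q})$, determined by $\delta$, $q$ and $p_\beta$, such that the following holds for every converging sequence with $\sigma_w$ sufficiently small.
\begin{enumerate}
\item[(i)] Almost surely, for all large $p$,
\[
\mathcal E(\sigma_w)-\Delta(\sigma_w)\le\inf_{\lambda\ge0}\MSE_p(\lambda)\le\MSE_p(\lambda^\circ)\le\mathcal E(\sigma_w)+\Delta(\sigma_w).
\]
\item[(ii)] A minimizer $\lambda_{*,q}$ exists. As $\sigma_w\to0$, we have $\lambda_{*,q}/\lambda^\circ\to1$ and
\begin{equation}\label{eq:main}
\AMSE(\lambda_{*,q},q,\sigma_w)=\frac{\sigma_w^2}{1-1/\delta}-\frac{\delta^{q+1}\gamma_q^2}{(\delta-1)^{q+1}\,\epsilon\,\E|G|^{2q-2}}\,\sigma_w^{2q}+o(\sigma_w^{2q}).
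\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{eq:main} contains both cases of \cite[Theorem 3.1]{WMZ}. For $q=2$ its second term is $-\delta^3\sigma_w^4/((\delta-1)^3\epsilon\,\E G^2)$. The statement is stronger than the original in two respects. First, the condition $\PP(|G|\le t)=O(t)$, imposed there for $q<2$, is absent. Second, the infimum in (i) is taken before $p\to\infty$. The lower bound therefore covers every rule for choosing $\lambda$, including rules that see the data or $\beta$ itself.

Our argument needs $q>1$ and $\delta>1$, which is exactly the range of that theorem. We do not address the separate results of \cite{WMZ} on LASSO, on $\delta<1$, or on the value of the risk at a fixed noise level.

\section{Related work}\label{sec:related}

\subsection{Higher order analyses under $n/p\to\delta$}

The expansion \eqref{eq:main} is due to \cite{WMZ}, where the asymptotics of the optimal tuning also appear, in terms of the threshold of the scalar problem. The analysis was extended to dense signals in \cite{WM}, to rare signals, large noise and large samples in \cite{WWM}, and to correlated Gaussian designs in \cite{HZY}. Each of these papers expands an exact characterization of the asymptotic risk, and we know of no earlier proof of \eqref{eq:main} that avoids one. Such a characterization can be obtained from AMP \cite{BM11,BM12} or from Gaussian comparison inequalities \cite{TAH}. In either case the fixed point equations and the scalar problem must still be analyzed. In the arXiv version of \cite{WMZ}, the whole argument occupies Appendices C--F and J. Section \ref{sec:proof} and Appendix \ref{app} below take their place.

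\subsection{Other analysis frameworks}

Comparing a shrinkage estimator with least squares is a classical idea. Hoerl and Kennard \cite{HK} showed that a small ridge penalty helps, because the gain in variance is linear in $\lambda$ while the squared bias is quadratic. Stein \cite{Stein} expanded the risk of an unbiased estimator plus a correction into a cross term and a square, as we do in \eqref{eq:square}. Knight and Fu \cite{KF} carried out a local analysis of bridge estimators for fixed $p$. Bellec and Kuchibhotla \cite{BK} approximate penalized estimators by replacing the sample Gram matrix with its expectation. We keep the sample matrix, since its inverse moments enter the answer. Our contribution is to show that this kind of perturbation, made uniform in $p$ and $\lambda$, is accurate enough to give the sharp second term.

The method of the appendix is standard. It uses the Gaussian conditioning technique of Bolthausen \cite{Bolt} and Bayati and Montanari \cite{BM11}, with orthogonalized queries as in \cite{Lu}. Passing from the iterates of an algorithm to the minimizer follows \cite{BM12,DSL}.

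\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Roadmap of the proof}

We write
\[
\ip uv=\frac{u^Tv}{p},\qquad \|u\|=\ip uu^{1/2},\qquad \theta=q-1\in(0,1],\qquad \tau^2=m\sigma_w^2 .
\]
The Euclidean norm is still $\|\cdot\|_2$. Recall that $M=(X^TX)^{-1}$, $h=MX^Tw$ and $t=q\lambda$. Setting the gradient in \eqref{eq:lqls} to zero gives $X^T(y-X\hb)=t\psi(\hb)$, which is \eqref{eq:kkt}. Hence
\begin{equation}\label{eq:square}
\MSE_p(\lambda)=\|h\|^2-2t\,\ip{Mh}{\psi(\hb)}+t^2\,\|M\psi(\hb)\|^2 .
\end{equation}
The function $\psi$ is increasing and satisfies $|\psi(x)-\psi(x')|\le2|x-x'|^\theta$. By Jensen's inequality,
\begin{equation}\label{eq:holder}
\|\psi(u)-\psi(v)\|\le2\|u-v\|^\theta\qquad\text{for all }u,v\in\R^p .
\end{equation}
The proof has three steps.
\begin{enumerate}
\item Section \ref{sec:coef} computes the limits of $\|h\|^2$, $\ip{Mh}{\psi(\beta+h)}$ and $\|M\psi(\beta)\|^2$. None of these involves the bridge estimator.
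\item Section \ref{sec:quad} uses \eqref{eq:holder} to substitute them for the coefficients in \eqref{eq:square}.
\item Section \ref{sec:min} minimizes the resulting quadratic.
\end{enumerate}

The phrase ``for large $p$'' means almost surely for all $p$ beyond a random index, which does not depend on $\lambda$ unless $\lambda$ has been fixed. We use three textbook facts.

\medskip
\noindent\textbf{(F1) Spectrum.} With probability at least $1-2e^{-nx^2/2}$, every singular value of $X$ is within $\sqrt{p/n}+x$ of $1$ \cite[Theorem II.13]{DS}. So there is $C_0=C_0(\delta)>1$ such that the spectrum of $X^TX$ lies in $[1/C_0,C_0]$ for large $p$. Its empirical law converges almost surely to the Marchenko--Pastur law $\mu$, and $S(z)=\int(x-z)^{-1}d\mu(x)$ solves $zS^2/\delta+(z-1+1/\delta)S+1=0$ \cite[Chapter 3]{BS}. This equation and its derivative at $z=0$ give
\[
\frac1p\tr M\to S(0)=m,\qquad \frac1p\tr M^2\to S'(0)=m^3\qquad\text{almost surely.}
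\]

\noindent\textbf{(F2) Concentration on the sphere.} If $U$ is uniform on the Euclidean unit sphere of $\R^N$ and $f$ is $L$-Lipschitz there, then $\PP(|f(U)-\E f(U)|>x)\le2e^{-cNx^2/L^2}$ for an absolute constant $c>0$ \cite[Theorem 5.1.4]{V}. When $N$ is of order $p$ and $L$ is bounded, the Borel--Cantelli lemma gives $f(U)-\E f(U)\to0$ almost surely.

\medskip
\noindent\textbf{(F3) Law of large numbers.} If $g\sim N(0,I_p)$, then almost surely the empirical law of the pairs $(\beta_i,g_i)$ converges to the law of $(B,Z)$, weakly and with second moments. (Use Hoeffding's inequality for bounded Lipschitz test functions, a chi-square tail bound for $\|g\|^2$, and Borel--Cantelli.) Consequently the averages of any continuous function of at most quadratic growth converge.

\subsection{Computing the three coefficients}\label{sec:coef}

Define
\[
a=m^2\gamma_q,\qquad b=m^3\,\E|B|^{2\theta}=m^3\epsilon\,\E|G|^{2q-2},\qquad \gamma(\tau)=\E\big[Z\,\psi(B/\tau+Z)\big].
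\]
Both $a$ and $b$ are positive and finite.

\begin{lemma}\label{lem:coef}
For fixed $\sigma_w>0$, almost surely as $p\to\infty$,
\[
\|h\|^2\to\tau^2,\qquad \|M\psi(\beta)\|^2\to b,\qquad \ip{Mh}{\psi(\beta+h)}\to m^2\gamma(\tau)\,\tau^q .
\]
\end{lemma}

\begin{proof}
Let $T$ be a random symmetric $N\times N$ matrix, $N\in\{p,n\}$, whose law is invariant under orthogonal conjugation and whose norm is at most a constant for large $p$. For a deterministic vector $v$, conditionally on the spectrum, $v^TTv$ has the law of $\|v\|_2^2\,U^TTU$, where $U$ is uniform on the sphere and independent of $T$. The map $U\mapsto U^TTU$ is $2\|T\|_\op$-Lipschitz and has mean $\tr T/N$. So (F2) gives
\[
v^TTv=\|v\|_2^2\,\big(\tr T/N+o(1)\big)\qquad\text{almost surely.}
\]
The law of $X$ is unchanged by orthogonal maps on either side. We may therefore take $T=M^2$ and $v=\psi(\beta)$. We may also take $v=w$ and $T=XM^2X^T$ or $T=XM^3X^T$, whose traces are $\tr M$ and $\tr M^2$. By (F1),
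\begin{equation}\label{eq:forms}
\|M\psi(\beta)\|^2\to m^3\,\E|B|^{2\theta},\qquad \|h\|^2\to m\sigma_w^2,\qquad \ip h{Mh}\to m^3\sigma_w^2 .
\end{equation}
This proves the first two claims.

For the third, split $Mh=\kappa h+r$ with $r\perp h$. By \eqref{eq:forms}, $\kappa=\ip h{Mh}/\|h\|^2\to m^2$. Replacing $X$ by $XO$, with $O$ orthogonal, replaces $(h,r)$ by $(O^Th,O^Tr)$. Thus the direction of $h$ is uniform, and given $h$ and $\|r\|$, the direction of $r$ is uniform in $h^\perp$. Both $\|r\|\le\|Mh\|$ and $\|\psi(\beta+h)\|$ are bounded by constants for large $p$. Applying (F2) conditionally to a linear function gives
\[
\ip r{\psi(\beta+h)}\to0 .
\]
Next take $R>0$ independent of $X$ with $pR^2\sim\chi_p^2$, and put $g=Rh/\|h\|$. Then $g\sim N(0,I_p)$ and $\|h-\tau g\|=\big|\|h\|-\tau R\big|\to0$. By \eqref{eq:holder}, (F3) and the homogeneity of $\psi$,
\[
\ip h{\psi(\beta+h)}=\tau\ip g{\psi(\beta+\tau g)}+o(1)\to\tau\,\E[Z\psi(B+\tau Z)]=\tau^q\gamma(\tau).
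\]
The last two displays and $\kappa\to m^2$ prove the third claim.
\end{proof}

The next lemma explains the factor $1-\epsilon$, and why it is missing when $q=2$.

\begin{lemma}\label{lem:gamma}
$\gamma(\tau)\to\gamma_q$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Since $Z$ is centered and independent of $B$,
\[
\gamma(\tau)=\E\big[Z\,\{\psi(B/\tau+Z)-\psi(B/\tau)\}\big].
\]
For $q=2$ the integrand is $Z^2$. For $q<2$ it is at most $2|Z|^q$ in absolute value. It equals $|Z|^q$ when $B=0$, and it tends to $0$ when $B\ne0$, because $\psi'(x)\to0$ as $|x|\to\infty$. Dominated convergence gives the claim.
\end{proof}

\subsection{Approximating the error by a quadratic}\label{sec:quad}

We first bound how fast the estimator moves with $\lambda$. Let $\hb=\hb(\lambda)$, $\hb'=\hb(\lambda')$, $t'=q\lambda'$ and $D=\hb'-\hb$. By \eqref{eq:kkt} and the monotonicity of $\psi$,
\[
\ip D{X^TXD}=(t-t')\ip D{\psi(\hb)}-t'\ip D{\psi(\hb')-\psi(\hb)}\le|t-t'|\,\|D\|\,\|\psi(\hb)\| .
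\]
The left side is at least $\|D\|^2/\|M\|_\op$, so
\begin{equation}\label{eq:stable}
\|\hb(\lambda')-\hb(\lambda)\|\le|t-t'|\,\|M\|_\op\,\|\psi(\hb(\lambda))\| .
\end{equation}

For the rest of Section \ref{sec:proof} let $\tau\le1$. The constants $C$, and those implied by $O(\cdot)$, depend only on $\delta$, $q$ and $p_\beta$. For large $p$ we have $\|M\|_\op\le C$, $\|\beta\|\le C$ and $\|h\|\le3\tau/2$. Since $\hb(0)=\beta+h$, inequality \eqref{eq:stable} based at $0$ gives
\begin{equation}\label{eq:close}
\|\hb(\lambda)-(\beta+h)\|\le Ct\qquad\text{for all }\lambda\ge0 .
\end{equation}
We measure the tuning on the scale $s=t/\tau^q=q\lambda/\tau^q$.

\begin{lemma}\label{lem:quad}
There is a function $\rho(\tau)$, determined by $\delta$, $q$ and $p_\beta$ and tending to $0$ as $\tau\to0$, with the following property. For large $p$, every $\lambda\ge0$ with $\MSE_p(\lambda)\le4\tau^2$ satisfies
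\begin{equation}\label{eq:quad}
\left|\frac{\MSE_p(\lambda)-\tau^2}{\tau^{2q}}-(bs^2-2as)\right|\le\rho(\tau)\,(1+s^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:holder}, \eqref{eq:close} and the identity $1+q\theta=q+\theta^2$,
\[
|\ip{Mh}{\psi(\hb)-\psi(\beta+h)}|\le C\tau\,t^\theta=C\tau^{q+\theta^2}s^\theta .
\]
By \eqref{eq:holder} and the hypothesis $\|\hb-\beta\|\le2\tau$,
\[
\|M\psi(\hb)-M\psi(\beta)\|\le C\tau^\theta .
\]
Take $p$ so large that each of the three quantities in Lemma \ref{lem:coef} is within $\tau^{2q+1}$ of its limit. This requirement does not involve $\lambda$. The coefficients in \eqref{eq:square} are then
\begin{align*}
\|h\|^2&=\tau^2+O(\tau^{2q+1}),\\
\ip{Mh}{\psi(\hb)}&=\tau^q\big\{m^2\gamma(\tau)+O(\tau+\tau^{\theta^2}s^\theta)\big\},\\
\|M\psi(\hb)\|^2&=b+O(\tau^\theta).
\end{align*}
Substituting these and $t=s\tau^q$ gives
\[
\frac{\MSE_p(\lambda)-\tau^2}{\tau^{2q}}=bs^2-2m^2\gamma(\tau)s+O\big(\tau+\tau s+\tau^{\theta^2}s^q+\tau^\theta s^2\big).
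\]
Both $2s$ and $s^q$ are at most $1+s^2$. So \eqref{eq:quad} holds with $\rho(\tau)=m^2|\gamma(\tau)-\gamma_q|+C\tau^{\theta^2}$, which tends to $0$ by Lemma \ref{lem:gamma}.
\end{proof}

\subsection{Deriving the expansion}\label{sec:min}

The quadratic $bs^2-2as$ has its minimum $-a^2/b$ at $s_0=a/b$. The definitions in \eqref{eq:explicit} say precisely that
\[
\lambda^\circ=\frac{s_0\tau^q}{q},\qquad \mathcal E(\sigma_w)=\tau^2-\frac{a^2}{b}\,\tau^{2q}.
\]
Write $\rho=\rho(\tau)$, and let $\tau$ be small enough that $\rho\le b/2$.

\medskip
\noindent\emph{Upper bound.} By \eqref{eq:close}, $\|\hb(\lambda^\circ)-\beta\|\le3\tau/2+Cs_0\tau^q$. Since $q>1$, this is at most $2\tau$ when $\tau$ is small. Lemma \ref{lem:quad} then gives, for large $p$,
\[
\MSE_p(\lambda^\circ)\le\tau^2-\Big(\frac{a^2}{b}-\rho\,(1+s_0^2)\Big)\tau^{2q}.
\]

\noindent\emph{Lower bound.} For large $p$ and any $\lambda$ with $\MSE_p(\lambda)\le4\tau^2$, Lemma \ref{lem:quad} gives
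\begin{equation}\label{eq:lower}
\MSE_p(\lambda)\ge\tau^2+\big\{(b-\rho)s^2-2as-\rho\big\}\tau^{2q}\ge\tau^2-\Big(\frac{a^2}{b-\rho}+\rho\Big)\tau^{2q}.
\end{equation}
The last expression is below $\tau^2$, so it is also a lower bound when $\MSE_p(\lambda)>4\tau^2$. Since $\rho\to0$, the two bounds prove part (i). Letting $p\to\infty$ in part (i), for each fixed $\lambda$, yields
\begin{equation}\label{eq:inf}
\inf_{\lambda\ge0}\AMSE(\lambda,q,\sigma_w)=\mathcal E(\sigma_w)+o(\sigma_w^{2q}).
\end{equation}

\noindent\emph{The minimizer.} By \eqref{eq:stable}, $\AMSE$ is continuous in $\lambda$, and it equals $\tau^2$ at $\lambda=0$. Wherever $\AMSE\le\tau^2$, the first inequality in \eqref{eq:lower} forces $(b-\rho)s^2-2as-\rho\le0$, and hence $s\le C$. So the infimum in \eqref{eq:inf} is attained, which proves \eqref{eq:main}. Finally, let $s_*=q\lambda_{*,q}/\tau^q\le C$. Applying \eqref{eq:quad} at $\lambda_{*,q}$ and using \eqref{eq:inf}, we get $b(s_*-s_0)^2=bs_*^2-2as_*+a^2/b\to0$. Thus $\lambda_{*,q}/\lambda^\circ\to1$, and part (ii) is proved. \qed

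\appendix
\section{Proof of Proposition \ref{prop:exist}}\label{app}

\subsection{Roadmap}

We need only the existence of the limit, not its value. We show that vectors built from $\beta$ and $w$ by finitely many Lipschitz maps and multiplications by $X$ or $X^T$ have convergent norms. We then approximate $\hb$ by such vectors.

Here $\sigma_w>0$ is arbitrary. A ``vector'' is a sequence of random vectors indexed by $p$. We use $\ip uv=u^Tv/p$ in both $\R^p$ and $\R^n$, and $o(1)$ denotes a vector whose norm tends to $0$ almost surely.

\subsection{Multiplication by a Gaussian matrix}

Call a finite list of vectors of the same dimension \emph{regular} if almost surely the joint empirical law of their coordinates converges, weakly and with second moments, to a non-random law. Inner products within a regular list converge almost surely to constants. A list stays regular if we append either of the following:
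\begin{enumerate}
\item[(a)] a fixed Lipschitz function of its members, applied coordinatewise, plus $o(1)$. This includes linear combinations whose coefficients converge almost surely to constants;
\item[(b)] a standard Gaussian vector independent of the list. This follows from the argument for (F3), applied conditionally on the list.
\end{enumerate}

A \emph{stage} consists of regular lists $\mathcal U$ in $\R^p$ and $\mathcal V$ in $\R^n$, and orthonormal families $u_1,\dots,u_k\in\mathcal U$ and $v_1,\dots,v_l\in\mathcal V$ with $Xu_i\in\mathcal V$ and $X^Tv_j\in\mathcal U$, subject to one condition. For each $p$, let $\mathcal F$ be the $\sigma$-field generated by the two lists. Let $P$ and $Q$ project onto the orthogonal complements of the $u_i$ and of the $v_j$, respectively. The condition is that
\begin{equation}\label{eq:stage}
\text{given $\mathcal F$, the matrix $QXP$ has the law of $Q\tilde XP$,}
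\end{equation}
where $\tilde X$ is a copy of $X$ independent of $\mathcal F$. The lists $\mathcal U=(\beta)$ and $\mathcal V=(w)$ form a stage with $k=l=0$. A vector is \emph{available} at a stage if it differs by $o(1)$ from a member of one of the lists.

\begin{lemma}\label{lem:stage}
If $x\in\R^p$ is available, the stage can be enlarged so that $Xx$ is available. The same holds for $x\in\R^n$ and $X^Tx$.
\end{lemma}

\begin{proof}
By (F1) we may assume $x\in\mathcal U$. The vector $Px=x-\sum_i\ip x{u_i}u_i$ is $\mathcal F$-measurable and can be appended by (a). Hence $\|Px\|$ converges to a constant $c$. If $c=0$, then $Xx=\sum_i\ip x{u_i}Xu_i+o(1)$, and we append this $\mathcal F$-measurable sum to $\mathcal V$.

If $c>0$, append $u=Px/\|Px\|$ to $\mathcal U$ by (a). (When $Px=0$, which almost surely happens for only finitely many $p$, use any $\mathcal F$-measurable unit vector in the range of $P$.) By \eqref{eq:stage}, the conditional law of $QXu$ given $\mathcal F$ is $N(0,\frac pnQ)$. With $g'\sim N(0,I_n)$ independent of everything else, the vector
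\[
g=\sqrt{n/p}\;QXu+(I-Q)g'
\]
is therefore standard Gaussian and independent of $\mathcal F$. Also $(I-Q)g'=o(1)$, since $I-Q$ has fixed rank $l$. So
\[
Xu=\sum_j\ip{X^Tv_j}u\,v_j+QXu=\sum_j\ip{X^Tv_j}u\,v_j+\delta^{-1/2}g+o(1).
\]
By (b) and (a), the list $(\mathcal V,g,Xu)$ is regular. Append only $Xu$ to $\mathcal V$ and set $u_{k+1}=u$. The new $\sigma$-field is generated by $\mathcal F$ and $QXu$. The new projection $P'$ satisfies $P'u=0$, so $\tilde Xu$ and $\tilde XP'$ are independent given $\mathcal F$. Thus \eqref{eq:stage} still holds. Now $P'x=0$, and the case $c=0$ applies.

For $X^Tx$, exchange the roles of the two lists.
\end{proof}

\subsection{Passing to the estimator}

Fix $\lambda\ge0$ and put $\alpha=1/C_0$, with $C_0$ from (F1). Let $\eta$ be the inverse of $z\mapsto z+\alpha t\psi(z)$. It is $1$-Lipschitz because $\psi$ is increasing. Consider the proximal gradient iteration
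\[
x^0=0,\qquad x^{j+1}=\eta\big(x^j+\alpha X^T(w+X(\beta-x^j))\big).
\]
By \eqref{eq:kkt}, $\hb$ is a fixed point. For large $p$, the iteration contracts by the factor $\|I-\alpha X^TX\|_\op\le1-C_0^{-2}$. Moreover, \eqref{eq:stable} and $\|h\|\to\tau$ show that $\|\hb\|\le K$ for large $p$, with $K$ non-random. Hence
\[
\limsup_{p\to\infty}\|x^j-\hb\|\le K(1-C_0^{-2})^j\qquad\text{almost surely.}
\]
By (a), Lemma \ref{lem:stage} and induction on $j$, the vector $x^j-\beta$ is available at some stage. So $\|x^j-\beta\|$ converges almost surely to a constant $\ell_j$. The upper and lower limits of $\|\hb-\beta\|$ are both within $K(1-C_0^{-2})^j$ of $\ell_j$. Letting $j\to\infty$ shows that they are equal and non-random. \qed

\end{document}
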